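\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\title{On sums of ``small'' Cantor sets: a proof by digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Gorodetski, Luna and Wood. It states that, for every gauge function $h$, the Cantor subsets of $[0,1]$ of zero Hausdorff $h$-measure include

1) for each $n\ge2$, a set whose $n$-fold sum is $[0,n]$ and whose shorter sums are Cantor sets;

2) for each $n\ge 2$, sets $C_1,\dots,C_n$ that add up to $[0,n]$, although all their sums with fewer than $n$ terms have zero lower box-counting dimension;

3) uncountably many sets of zero lower box-counting dimension, any two of which add up to a finite union of intervals.

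The set in 1) also has zero logarithmic capacity. Our sets are defined by restricting digits, and their sums are computed exactly, one digit at a time.
\end{abstract}

\maketitle

\section{Introduction}

Minkowski sums of Cantor sets are used to study homoclinic tangencies \cite{N}, continued fractions \cite{H}, and spectra of Schr\"odinger operators with separable potentials \cite{DFG}. The best known criteria for such a sum to contain an interval require large summands. Newhouse's Gap Lemma \cite{N} asks that the product of the thicknesses exceed one, and the theorem of Moreira and Yoccoz \cite{MY} concerns generic dynamically defined sets whose Hausdorff dimensions add up to more than one.

Small sets can have large sums as well. Erd\H{o}s \cite{E} wrote an arbitrary real number as a sum of two Liouville numbers by distributing long blocks of its digits between the two summands. The same device gives the textbook example of two sets of Hausdorff dimension zero whose sum contains an interval \cite[Chapter 7]{F}. Nowakowski \cite{No} found such examples among central Cantor sets.

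Motivated by spectral theory, Gorodetski, Luna and Wood \cite{GLW} recently proved several results of this kind for stronger notions of smallness. The purpose of this note is to give a simpler proof of all of them. We first recall the statements and then compare the proofs. Throughout, $\mathbb N=\{1,2,\dots\}$, a Cantor set is a nonempty compact subset of $\mathbb R$ with no isolated points and no interior, and
\[
mC=\underbrace{C+\dots+C}_{m\text{ times}}.
\]

\subsection{Summands of zero logarithmic capacity}

A compact set $C\subset\mathbb R$ has \emph{zero logarithmic capacity} if the energy
\[
I(\nu)=\iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y)
\]
is infinite for every Borel probability measure $\nu$ on $C$.

\begin{theorem}[{\cite[Theorems 1 and 2]{GLW}}]\label{t.cap}
Given $n\ge2$, one can find a Cantor set $C\subseteq[0,1]$ of zero logarithmic capacity for which $nC=[0,n]$ and $C,2C,\dots,(n-1)C$ are all Cantor sets.
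\end{theorem}

That zero capacity is not preserved by sums follows already from \cite{LRRS}. Schmeling and Shmerkin \cite{SS} showed that the Hausdorff dimensions of the sets $mC$ can form any nondecreasing sequence in $[0,1]$, and Marchwicki, Nowakowski and Prus-Wi\'sniowski \cite{MNP} prescribed the values of $m$ at which the topological type of $mC$ changes.

\subsection{Summands of zero lower box-counting dimension}

If $N(C,\delta)$ is the least number of intervals of length $\delta$ that cover $C$, then
\[
\underline{\dim}_B(C)=\liminf_{\delta\to0}\frac{\log N(C,\delta)}{\log(1/\delta)}.
\]
When this number vanishes for $C$, it vanishes for every $mC$ \cite[Proposition A.1]{DFG}. The next two results therefore involve different summands.

\begin{theorem}[{\cite[Theorem 4]{GLW}}]\label{t.multi}
For each $n\ge2$, the interval $[0,n]$ is a sum of Cantor sets $C_1,\dots,C_n$ such that every sum of fewer than $n$ of them, with repetitions allowed, has zero lower box-counting dimension.
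\end{theorem}

\begin{theorem}[{\cite[Theorem 5]{GLW}}]\label{t.unc}
The interval $[0,1]$ contains uncountably many Cantor sets of zero lower box-counting dimension, any two distinct ones of which add up to a finite union of intervals.
\end{theorem}

\subsection{Summands of zero generalized Hausdorff measure}

A \emph{gauge function} is a continuous increasing function $h:[0,\infty)\to[0,\infty)$ with $h(0)=0$. The Hausdorff $h$-measure of $C$ is
\[
\mu^h(C)=\lim_{\delta\to0}\,\inf\sum_j h(|U_j|),
\]
the infimum being taken over finite or countable covers of $C$ by intervals $U_j$ shorter than $\delta$. Here is the main theorem, which contains Theorems \ref{t.multi} and \ref{t.unc}.

\begin{theorem}[{cf.\ \cite[Theorem 6]{GLW}}]\label{t.main}
Let $h$ be a gauge function and let $n\ge2$.
\begin{enumerate}[label=(\Roman*)]
\item Some Cantor set $C\subseteq[0,1]$ satisfies $nC=[0,n]$, while for $1\le m<n$ the set $mC$ is a Cantor set of zero $h$-measure.
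\item Some Cantor sets $C_1,\dots,C_n\subseteq[0,1]$ satisfy $C_1+\dots+C_n=[0,n]$, while for $1\le m<n$ and any $i_1,\dots,i_m\in\{1,\dots,n\}$ the set $C_{i_1}+\dots+C_{i_m}$ is a Cantor set of zero $h$-measure and zero lower box-counting dimension.
\item There are continuum many Cantor sets in $[0,1]$, each of zero $h$-measure and zero lower box-counting dimension, such that the sum of any two distinct ones is a finite union of nondegenerate closed intervals.
\end{enumerate}
\end{theorem}

The proof in \cite{GLW} uses non-stationary systems of expanding maps with thick and thin stages. Four coupled sequences of parameters are tuned so that the two kinds of stage have equal contraction rates and satisfy thickness inequalities. Intervals are then obtained from the Gap Lemma by induction over the stages, and zero capacity from a theorem of Erd\H{o}s and Gillis \cite{EG}.

Here a stage is a single digit in a large base $q$. The digit is either free or restricted to its two extreme values, and the Gap Lemma is replaced by
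\[
\{0,1,\dots,q-1\}+\{0,q-1\}=\{0,1,\dots,2q-2\}.
\]
As a result, a sum of $m$ of our sets depends only on the places at which \emph{all} the summands are restricted. There are no scales to match and no induction over the stages, and one sequence of bases serves for all $n$.

Restricting digits is the classical idea of \cite{E,F,SS}, where blocks of digits are set equal to zero. Our modification is to allow the largest digit as well; this gives the exact identity \eqref{e.identity} below, and with it the whole interval $[0,n]$. From \cite{GLW} we keep the overall plan: sets indexed by a choice between two kinds of stage, a partition of $\mathbb N$ for (II), an almost disjoint family for (III), and a finite union for (I). The last device also appears in \cite{SS}. No result of these papers is used in the proof.

\section{Sums of Cantor Sets with Restricted Digits}\label{s.digits}

Fix a gauge function $h$. We define the sets and compute their sums in Subsections \ref{ss.series}--\ref{ss.sets}, and deduce parts (II) and (III) of Theorem \ref{t.main} in Subsections \ref{ss.multi} and \ref{ss.unc}. Part (I) and Theorem \ref{t.cap} are left to Section \ref{s.end}.

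\subsection{Expansions with a Variable Base}\label{ss.series}

Given integers $q_1,q_2,\ldots\ge2$, put $Q_0=1$ and $Q_k=q_1\cdots q_k$. We use Cantor's version \cite{C} of the decimal expansion: for every $p\ge0$,
\begin{equation}\label{e.tail}
\Big\{\sum_{k>p}\frac{d_k}{Q_k}\ :\ d_k\in\{0,1,\dots,q_k-1\}\Big\}=\Big[0,\frac1{Q_p}\Big].
\end{equation}
Indeed, with the largest digits the series telescopes to $1/Q_p$, and for $0\le x<1/Q_p$ it telescopes to $x$ with the digits $d_k=\lfloor Q_kx\rfloor-q_k\lfloor Q_{k-1}x\rfloor$.

\subsection{The Sequence of Bases}

Write
\[
N_k=(2Q_{k-1})^k,\qquad \delta_k=k/Q_k.
\]
Once $q_1,\dots,q_{k-1}$ are chosen, $N_k$ is fixed, whereas $\delta_k\to0$ as $q_k\to\infty$. We may therefore choose the bases one after another so that
\begin{equation}\label{e.bases}
N_k\,h(\delta_k)\le\frac1k\qquad\text{and}\qquad\log\frac1{\delta_k}\ge kN_k\qquad(k\in\mathbb N).
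\end{equation}

\subsection{Construction and Properties of the Sets}\label{ss.sets}

For $A\subseteq\mathbb N$ define
\[
C(A)=\Big\{\sum_{k\ge1}\frac{d_k}{Q_k}\ :\ d_k\in D_k(A)\Big\},\qquad
D_k(A)=\begin{cases}\{0,q_k-1\},&k\in A,\\ \{0,1,\dots,q_k-1\},&k\notin A.\end{cases}
\]
This subset of $[0,1]$ is compact, being a continuous image of $\prod_kD_k(A)$. It has no isolated points, since changing the $k$th digit moves a point by a positive distance less than $1/Q_{k-1}$.

\begin{proposition}\label{p.sum}
Let $A_1,\dots,A_m\subseteq\mathbb N$ and $A=A_1\cap\dots\cap A_m$. Then
\begin{equation}\label{e.identity}
C(A_1)+\dots+C(A_m)=mC(A).
\end{equation}
This set is $[0,m]$ if $A$ is empty, and a finite union of nondegenerate closed intervals if $A$ is finite.
\end{proposition}

\begin{proof}
Add the series term by term, without carrying. The left side of \eqref{e.identity} is then the set of all sums $\sum_k s_k/Q_k$ with
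\[
s_k\in S_k:=D_k(A_1)+\dots+D_k(A_m).
\]
It suffices to check that $S_k$ is unchanged when every $A_i$ is replaced by $A$. If $k\in A$, no summand changes. If $k\notin A$, then both before and after the replacement, one summand is $\{0,1,\dots,q_k-1\}$ and the others are subsets of it containing $0$ and $q_k-1$. So $S_k$ contains the translates of $\{0,1,\dots,q_k-1\}$ by $j(q_k-1)$ for $0\le j<m$, and in both cases $S_k=\{0,1,\dots,m(q_k-1)\}$. This proves \eqref{e.identity}.

By \eqref{e.tail}, $C(\emptyset)=[0,1]$, and if $A\subseteq\{1,\dots,p\}$ then $C(A)$ is a finite union of translates of $[0,1/Q_p]$. The last assertion follows.
\end{proof}

\begin{proposition}\label{p.small}
Let $A\subseteq\mathbb N$ be infinite and $m\ge1$. For every $k\in A$ with $k\ge m$, the set $mC(A)$ can be covered by $N_k$ intervals of length $\delta_k$. It is a Cantor set of zero $h$-measure and zero lower box-counting dimension.
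\end{proposition}

\begin{proof}
As $k\in A$, there are at most $2Q_{k-1}$ choices for the first $k$ digits. By \eqref{e.tail}, that many intervals of length $1/Q_k$ cover $C(A)$. Adding these intervals, we cover $mC(A)$ by $(2Q_{k-1})^m\le N_k$ intervals of length $m/Q_k\le\delta_k$.

By \eqref{e.bases}, each of the numbers $\delta_k$, $N_kh(\delta_k)$ and $\log N_k/\log(1/\delta_k)$ is at most $1/k$. Letting $k\to\infty$ in $A$ gives $\mu^h(mC(A))=0$ and $\underline{\dim}_B(mC(A))=0$. In particular, the compact set $mC(A)$ has no interior. Being a union of translates of $C(A)$, it has no isolated points.
\end{proof}

\subsection{Sums of $n$ Cantor Sets}\label{ss.multi}

\begin{proof}[Proof of Theorem \ref{t.main} (II)]
For $i=1,\dots,n$ take
\begin{equation}\label{e.Ci}
A_i=\{k\in\mathbb N: k\not\equiv i\ (\mathrm{mod}\ n)\},\qquad C_i=C(A_i).
\end{equation}
The intersection of all the $A_i$ is empty, while the intersection of fewer than $n$ of them contains a residue class and so is infinite. Apply Propositions \ref{p.sum} and \ref{p.small}.
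\end{proof}

\subsection{An Uncountable Family of Cantor Sets}\label{ss.unc}

\begin{proof}[Proof of Theorem \ref{t.main} (III)]
We use the standard almost disjoint family formed by branches of the binary tree (cf.\ \cite[Lemma 9.21]{J}):
\[
B_t=\{\lfloor 2^jt\rfloor: j\ge0\},\qquad t\in[1,2).
\]
Each $B_t$ has exactly one element in each interval $[2^j,2^{j+1})$, and the elements of $B_s$ and $B_t$ in that interval differ as soon as $2^j|s-t|\ge1$. Thus $B_t$ is infinite, and $B_s\cap B_t$ is finite for $s\ne t$.

By Proposition \ref{p.small}, each $C(B_t)$ is a Cantor set of zero $h$-measure and zero lower box-counting dimension. By Proposition \ref{p.sum}, $C(B_s)+C(B_t)$ is a finite union of nondegenerate closed intervals for $s\ne t$. Since $C(B_t)+C(B_t)$ is a Cantor set, this also shows that $C(B_s)\ne C(B_t)$.
\end{proof}

\section{Completing the Proofs}\label{s.end}

Let $C=C_1\cup\dots\cup C_n$, with $C_i$ as in \eqref{e.Ci}.

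\begin{proof}[Proof of Theorem \ref{t.main} (I)]
We have $[0,n]=C_1+\dots+C_n\subseteq nC\subseteq[0,n]$. For $1\le m<n$, the set $mC$ is the union of the finitely many sets $C_{i_1}+\dots+C_{i_m}$. By (II) each of them is a Cantor set of zero $h$-measure, hence so is their union.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.cap}]
It remains to see that $C$ has zero capacity, for which a standard energy estimate suffices. Let $\nu$ be a Borel probability measure on $C$, and choose $i$ with $\nu(C_i)\ge1/n$. For $k\in A_i$, Proposition \ref{p.small} lets us split $C_i$ into at most $N_k$ disjoint Borel sets $P_j$ of diameter at most $\delta_k$. The logarithmic kernel is nonnegative on $[0,1]^2$, so \eqref{e.bases} and the Cauchy--Schwarz inequality give
\[
I(\nu)\ \ge\ \Big(\log\frac1{\delta_k}\Big)\sum_j\nu(P_j)^2\ \ge\ kN_k\cdot\frac{\nu(C_i)^2}{N_k}\ \ge\ \frac{k}{n^2}.
\]
As $A_i$ is infinite, $I(\nu)=\infty$.
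\end{proof}

\end{document}
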